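\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_N}
\newcommand{\opn}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{\Large Sharp phase transition, trend to equilibrium and uniform
propagation of chaos in a stochastic model for a social network}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
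We study the mean field model of L\"ocherbach and Laxa, in which $N$ actors express
opinions $\pm1$ at rates $\phi(\pm x)$, where $x$ is their social pressure, and interact
with strength $h/N$. These authors found a phase transition for the invariant measures of
the limit equation when $\phi(x)+\phi(-x)$ is constant and $\phi$ is concave on $\R^+$.
They conjectured it for a wider class containing $\phi(x)=e^x$. We prove the conjecture,
under a condition on the mean expressed opinion which is optimal. For smooth monotone rates
we show that the same threshold $h_c=\phi(0)/\phi'(0)$ governs the dynamics. For
$h\le h_c$ the pressures vanish asymptotically. For $h>h_c$ they either vanish or take a
common sign in finite time. For exponential rates, and for the rates of L\"ocherbach and
Laxa, every solution with bounded initial condition converges to an invariant measure, for
every $h$. The convergence to the non-trivial measures is exponentially fast. Finally,
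propagation of chaos holds uniformly in time if and only if $h\le h_c$, with rate
$N^{-1/2}$ when $h<h_c$.

\textbf{Keywords:} social networks, mean field limit, phase transition, free energy,
uniform in time propagation of chaos.

AMS MSC: 60K35, 60G55, 91D30.
\end{abstract}

\section{Introduction}

This article deals with the long time behavior of a large network of social actors. In
words, the model is the following. Each of $N$ actors carries a real number, its social
pressure. An actor with pressure $x$ expresses the opinion $+1$ at rate $\phi(x)$ and the
opinion $-1$ at rate $\phi(-x)$. Its own pressure then returns to $0$, and all the other
pressures move by $h/N$ towards the expressed opinion.

\citet{LL} proved that on bounded time intervals the pressure of an actor converges, at
rate $N^{-1/2}$, to the solution of a nonlinear equation. They also showed that the number
of invariant measures of this equation passes from one to three at a critical value of $h$.
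For this they need the total rate $\phi(x)+\phi(-x)$ to be constant, together with a
concavity condition. This excludes $\phi(x)=e^x$, the rate of the original model of
\citet{GL}. On the basis of simulations for that rate, they conjectured that the transition
takes place for a wider class of functions.\footnote{See Section 2.1 of \citet{LL}. The
text there refers to Part 3 of their Theorem 4; the transition under discussion is Part 5.}
Convergence towards the invariant measures is not addressed in their theorems.

Here is an informal account of our results. Let $m(x)$ be the mean of the opinion expressed
by an actor with pressure $x$. Theorem \ref{teo:inv} bounds the number of positive invariant
measures by the number of sign changes of $hm(x)-x$. For $\phi(x)=e^x$ this leads to the
Curie--Weiss equation $x=h\tanh x$. The conjecture follows for all rates such that $m(x)/x$
is non-increasing, and this condition on $m$ cannot be weakened.

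We then follow the limit process from an arbitrary bounded initial condition. By Theorem
\ref{teo:dyn}, the pressure tends to $0$ when $h$ is at most the threshold $h_c$. Above
$h_c$, either it tends to $0$ or a lasting consensus forms in finite time. Theorem
\ref{teo:conv} shows that a consensus relaxes exponentially fast to equilibrium, for every
$h>h_c$, both for exponential rates and for the rates of \citet{LL}. Theorem
\ref{teo:chaos} returns to the finite system and shows that $h_c$ is the exact limit of
validity of uniform in time propagation of chaos.

\citet{GL} and, for several opinions, \citet{PL} study consensus and metastability with $N$
fixed. In the mean field setting, the closest long time results concern spiking neurons with
reset, where the state is non-negative and the interaction has one sign. \citet{FL} prove
convergence to equilibrium for convex rates, no additional drift, and a class of smooth
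initial densities. \citet{CTV} treat weak interactions, \citet{LM} treat strong
interactions with piecewise linear saturating rates, and \citet{Cor} gives a criterion for
local stability. Convergence is not automatic in such models, since they may oscillate
\citep{CTVhopf}. For interacting diffusions, the relation between phase transitions and
uniform propagation of chaos is studied by \citet{DGPS}.

Section \ref{sec:model} contains the definitions and the statements, and Section
\ref{sec:priori} collects a priori bounds. Sections \ref{sec:inv} to \ref{sec:chaos} prove
the four theorems in turn.

\section{Model, notation and main results}\label{sec:model}

Fix $h>0$ and $\phi:\R\to\R^+=[0,\infty)$. For $N\ge2$ write $\A=\{1,\dots,N\}$ and
$\opn=\{-1,+1\}$. Let $\mathbf N^{a,o}$ and $\mathbf N^o$, $a\in\A$, $o\in\opn$, be
independent Poisson random measures on $\R^+\times\R^+$ with intensity $ds\,dz$. The finite
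system is
\begin{multline}\label{eq:finite}
U_t^N(a)=U_0^N(a)-\sum_{o\in\opn}\int_0^t\!\!\int_0^\infty U^N_{s-}(a)
\mathbf 1\{z\le\phi(oU^N_{s-}(a))\}\mathbf N^{a,o}(ds,dz)\\
+\frac hN\sum_{o\in\opn}\sum_{b\ne a}\int_0^t\!\!\int_0^\infty
o\,\mathbf 1\{z\le\phi(oU^N_{s-}(b))\}\mathbf N^{b,o}(ds,dz),
\end{multline}
and $\G$ denotes its generator. Put
$$
\Phi(x)=\phi(x)+\phi(-x),\qquad \Psi(x)=\phi(x)-\phi(-x),\qquad
m(x)=\frac{\Psi(x)}{\Phi(x)},\quad m(0)=0 .
$$
The limit equation is
\begin{equation}\label{eq:limit}
U_t=U_0-\sum_{o\in\opn}\int_0^t\!\!\int_0^\infty U_{s-}\mathbf 1\{z\le\phi(oU_{s-})\}
\mathbf N^o(ds,dz)+h\int_0^t\E[\Psi(U_s)]\,ds .
\end{equation}
We write $\mu_t$ for the law of $U_t$, and $\mu(f)=\int f\,d\mu$. For $v>0$ and $x\ge0$ let
$$
F(x)=\int_0^x\Phi(y)dy,\qquad Z(v)=\int_0^\infty e^{-F(y)/v}dy,\qquad
g_v(x)=\frac{e^{-F(x)/v}}{Z(v)} .
$$
Densities are identified with the measures they define. Each theorem below uses only some
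of the following assumptions.

\begin{assumption}\label{as:basic}
$\phi$ is continuous, $\Phi(x)>0$ for $x>0$, and $Z(v)<\infty$ for all $v>0$.
\end{assumption}

\begin{assumption}\label{as:star}
The function $m(x)/x$ is non-increasing on $(0,\infty)$.
\end{assumption}

Since $|m|\le1$, Assumption \ref{as:star} forces $m\ge0$ on $\R^+$, and we set
$$
h_c:=\Big(\lim_{x\downarrow0}m(x)/x\Big)^{-1}\in[0,\infty].
$$

\begin{assumption}\label{as:smooth}
$\phi$ is positive, non-decreasing and $\mathcal C^1$, and $m(x)/x$ is strictly decreasing
on $(0,\infty)$. Moreover, $\Phi$ is constant or $m(x)=m'(0)x+O(x^2)$ as $x\to0$.
\end{assumption}

The last requirement holds if $\phi$ is $\mathcal C^2$. Assumption \ref{as:smooth} implies
the two previous ones, with $h_c=\phi(0)/\phi'(0)\in(0,\infty)$.

\begin{assumption}\label{as:two}
$\Phi$ is constant, or $\Psi'=\beta\Phi$ for some $\beta>0$.
\end{assumption}

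The rates $\phi(x)=e^{\beta x}$ satisfy Assumptions \ref{as:smooth} and \ref{as:two}, with
$m(x)=\tanh(\beta x)$ and $h_c=1/\beta$. So do all the rates in the phase transition theorem
of \citet{LL}. These are of the form $\phi=B+f$, with $f$ odd, $\mathcal C^1$, strictly
increasing, bounded by $B$ and strictly concave on $\R^+$, so that $\Phi=2B$ and $m=f/B$.

\begin{assumption}\label{as:init}
$\mu_0$ is carried by $[-L,L]$ for some $L>0$. The variables $U_0^N(a)$, $a\in\A$, are
i.i.d.\ with law $\mu_0$. Initial conditions are independent of the Poisson measures.
\end{assumption}

Let $U_t(a)$ be the solution of \eqref{eq:limit} started from $U_0^N(a)$ and driven by
$(\mathbf N^{a,o})_{o\in\opn}$. We use four results of \citet{LL}. The first holds under
Assumption \ref{as:basic}, the others for locally Lipschitz $\phi$ under Assumption
\ref{as:init}.
\begin{itemize}
\item[(F1)] The invariant probability measures of \eqref{eq:limit} are $\delta_0$, the
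measures $g_v$ such that $v=h\,g_v(\Psi)$, and the images of these under $x\mapsto-x$
(their Theorem 4, Parts 1--4).
\item[(F2)] Equation \eqref{eq:limit} has a unique strong solution. On each bounded time
interval it is bounded by a deterministic constant (Theorem 2 and Proposition 6).
\item[(F3)] $\E\sup_{t\le T}|U^N_t(a)-U_t(a)|\le C_TN^{-1/2}$ for every $T>0$ (Theorem 3).
\item[(F4)] The system \eqref{eq:finite} does not explode, and $|U_t^N(a)|$ is
stochastically smaller than $L+h+2hP/N$, where $P$ is Poisson with mean
$Nt\max_{[0,2h]}\Phi$ (Proposition 5).
\end{itemize}

Let $n(h)$ be the number of solutions $v>0$ of $v=h\,g_v(\Psi)$. By (F1), equation
\eqref{eq:limit} has $1+2n(h)$ invariant probability measures. Put
$$q(x)=hm(x)-x .$$
Let $\mathrm{sc}(h)$ be the number of sign changes of $q$ on $(0,\infty)$, that is, the
supremum of the $k$ for which there are $0<x_0<\dots<x_k$ with $q(x_{j-1})q(x_j)<0$ for
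$1\le j\le k$.

\begin{theorem}\label{teo:inv}
\begin{enumerate}
\item[]
\item Under Assumption \ref{as:basic}, $n(h)\le\mathrm{sc}(h)$.
\item Let Assumptions \ref{as:basic} and \ref{as:star} hold. If $h\le h_c$, the only
invariant probability measure of \eqref{eq:limit} is $\delta_0$. If $h>h_c$, there are
exactly three: $\delta_0$, a measure $g^+=g_{v_*}$, and its mirror image $g^-$.
\item Let $m:\R\to[-1,1]$ be odd and continuous, let $h>0$, and let $k\le\mathrm{sc}(h)$
be an integer. Some $\phi$ satisfying Assumption \ref{as:basic} has mean opinion $m$ and
$n(h)\ge k$. In particular, if $m\ge0$ on $\R^+$ and Assumption \ref{as:star} fails, then
for some such $\phi$ and some $h$ there are at least five invariant probability measures.
\end{enumerate}
\end{theorem}

The next two theorems describe the evolution of the limit process.

\begin{theorem}\label{teo:dyn}
Let Assumptions \ref{as:smooth} and \ref{as:init} hold.
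\begin{enumerate}
\item If $h\le h_c$, then $\E|U_t|\to0$ as $t\to\infty$. If $h<h_c$, then
$\E|U_t|\le Le^{-\phi(0)(1-h/h_c)t}$.
\item Let $h>h_c$. There is $\eta=\eta(\phi,h)>0$ such that exactly one of the following
cases occurs.
\begin{itemize}
\item[$(0)$] $\E|U_t|\to0$ as $t\to\infty$.
\item[$(+)$] For all large $t$, $\P(U_t\ge0)=1$ and $\E[m(U_t)]\ge\eta$.
\item[$(-)$] For all large $t$, $\P(U_t\le0)=1$ and $\E[m(U_t)]\le-\eta$.
\end{itemize}
Case $(\pm)$ occurs whenever $\mu_0\ne\delta_0$ is carried by $\R^\pm$. If $\Phi$ is
constant, the case is given by the sign of $\E[\Psi(U_0)]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{teo:conv}
Let Assumptions \ref{as:smooth}, \ref{as:two} and \ref{as:init} hold, and let $h>h_c$. In
case $(\pm)$ there are $C,c>0$, depending on $\phi$, $h$ and $\mu_0$, such that
$$\|\mu_t-g^\pm\|_{TV}\le Ce^{-ct},\qquad t\ge0 .$$
\end{theorem}

Under these assumptions, therefore, every solution converges in law to an invariant measure,
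whatever the value of $h$. Our last theorem determines when the time horizon in (F3) can be
removed.

\begin{theorem}\label{teo:chaos}
Let Assumptions \ref{as:smooth} and \ref{as:init} hold, and let $a\in\A$.
\begin{enumerate}
\item If $h<h_c$, there is $C=C(L,h,\phi)$ such that for all $N\ge2$,
$$\sup_{t\ge0}\E|U_t^N(a)-U_t(a)|\le CN^{-1/2}.$$
\item If $h=h_c$, this supremum tends to $0$ as $N\to\infty$.
\item If $h>h_c$ and $\mu_0$ is in case $(+)$ or $(-)$, then for every $N\ge2$,
$$\liminf_{t\to\infty}\E|U_t^N(a)-U_t(a)|\ge\eta h_c .$$
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem \ref{teo:chaos}, unlike in (F3), the supremum is outside the expectation. We
obtain no rate at $h=h_c$. We also do not know whether Theorem \ref{teo:conv} holds without
Assumption \ref{as:two}, nor exactly which initial laws are in case $(0)$ when $\Phi$ is
not constant.
\end{remark}

A few words on the methods and their origin are in order. For Theorem \ref{teo:inv} we
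rewrite the equation $v=hg_v(\Psi)$ as the vanishing of a Laplace transform. We then apply
Laguerre's extension of Descartes' rule of signs \citep[Part V]{PS}. The main point of
Theorem \ref{teo:dyn} is to exclude lasting oscillations between the two opinions, which we
do with the monotone quantity \eqref{eq:G}. The persistence of a consensus follows an
argument that \citet{LM} use for the spiking rate.

The exponential case of Theorem \ref{teo:conv} rests on the observation that
$$
\int g\log g\,dx+\frac{h_c}{h}\log g(\Psi)
$$
is a Lyapunov functional for densities $g$ on $\R^+$. To get a rate we use the perturbation
argument of \citet{HS} and a comparison with a local equilibrium, as is done for gradient
flows in, for instance, \citet{MR}. Theorem \ref{teo:chaos} uses the coupling method of
\citet{Sz} with a distance adapted to the jump rate, an idea that \citet{FL} use on bounded
time intervals.

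\subsection{A family of examples}

For $\alpha\ge0$ let $\phi(x)=1/(\alpha+e^{-x})$. The value $\alpha=0$ gives $e^x$ and the
value $\alpha=1$ gives $(1+\tanh(x/2))/2$. Up to scaling, these are the two examples
simulated in \citet{LL}. We have
$$
m(x)=\frac{\sinh x}{\alpha+\cosh x},\qquad
m''(x)=\frac{(\alpha^2-2-\alpha\cosh x)\sinh x}{(\alpha+\cosh x)^3}.
$$
If $\alpha\le2$, then $m$ is strictly concave on $\R^+$. Theorems \ref{teo:inv},
\ref{teo:dyn} and \ref{teo:chaos} apply, with $h_c=1+\alpha$.

If $\alpha>2$, then $m$ is first strictly convex and then concave on $\R^+$, so
$\mathrm{sc}(h)\le2$. For $h$ slightly below $1+\alpha$ there are then exactly five
invariant probability measures; see Remark \ref{rem:five}. Within this family, Assumption
\ref{as:star} is thus necessary and sufficient for the conjectured picture.

\section{A priori bounds}\label{sec:priori}

Assumptions \ref{as:smooth} and \ref{as:init} are in force in this section and in Sections
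\ref{sec:dyn}--\ref{sec:chaos}. We write $\phi_0=\phi(0)$ and $\kappa=h/h_c$. The letters
$C$ and $c$ denote positive constants that may change from line to line and do not depend on
$t$ or $N$.

Since $\phi$ is non-decreasing, so are $\Psi$ and $m$. Since $m(x)/x$ decreases strictly
from $1/h_c$ to $0$, we have $m'(x)\le m(x)/x$. Hence
\begin{equation}\label{eq:elem}
\phi_0\le\Phi\le|\Psi|+2\phi_0,\qquad 0\le m'\le1/h_c,\qquad 0<m(x)<x/h_c\ \text{ for }x>0 .
\end{equation}
If $h\le h_c$ and $\zeta>0$, put $c_\zeta=\phi_0(1-hm(\zeta)/\zeta)>0$. Then for all $x$,
\begin{equation}\label{eq:sub}
\Phi(x)\big(|x|-h|m(x)|\big)\ \ge\
\max\big\{(1-\kappa)|x|\Phi(x),\ c_\zeta(|x|-\zeta)\big\}.
\end{equation}

\subsection{The limit process}

Define the continuous functions
$$
v_t=h\mu_t(\Psi),\qquad r_t=\mu_t(\Phi),\qquad A_t=\int_0^tv_s\,ds .
$$
By (F2) and It\^o's formula, every $f\in\mathcal C^1(\R)$ satisfies
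\begin{equation}\label{eq:weak}
\frac d{dt}\mu_t(f)=v_t\,\mu_t(f')-\mu_t\big(\Phi\,(f-f(0))\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:pos}
U_t=\begin{cases}U_0+A_t&\text{if there is no reset in }(0,t],\\
A_t-A_s&\text{if the last reset in $(0,t]$ occurs at time }s .\end{cases}
\end{equation}

\begin{proposition}\label{prop:persist}
Let $h>h_c$. There is $\eta=\eta(\phi,h)>0$ with the following property. If
$\mu_0\neq\delta_0$ is carried by $\R^+$, then every $\mu_t$ is carried by $\R^+$,
$\inf_{t\ge0}v_t>0$, and $\mu_t(m)\ge\eta$ for all large $t$.
\end{proposition}

\begin{proof}
We have $v_0>0$. Suppose that $v$ has a first zero $t_1$. Then $U_{t_1}\ge0$ by
\eqref{eq:pos}, and $U_{t_1}>0$ if no reset has occurred, an event of positive probability.
So $v_{t_1}>0$, which is absurd. Thus $v_t>0$ and $U_t\ge0$ for all $t$.

Let $y_t=\mu_t(m)$. As $\Phi m=\Psi$, equation \eqref{eq:weak} gives
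$$
y_t'=v_t\big(\mu_t(m')-1/h\big).
$$
Since $m'(0)>1/h$, there is $x_1>0$ such that $\ell:=\min_{[0,x_1]}m'>1/h$. By Markov's
inequality, $\mu_t(m')\ge\ell(1-y_t/m(x_1))$. Also $v_t\ge h\phi_0y_t$. Hence there are
$\eta,c>0$, depending only on $\phi$ and $h$, such that $y_t'\ge cy_t$ whenever
$y_t\le\eta$. It follows that $y_t\ge\min(\eta,y_0e^{ct})$, which proves the claims.
\end{proof}

In the situation of Proposition \ref{prop:persist}, we split $\mu_t$ according to the last
reset, as in \citet{FL}. Resets have mean intensity $r_s$, and a reset at time $s$ is the
last one before $t$ with probability $S(s,t)=\exp(-\int_s^t\Phi(A_u-A_s)du)$. Therefore
\begin{equation}\label{eq:density}
\mu_t=\sigma_t+p_t(x)dx,\qquad p_t(A_t-A_s)=\frac{r_sS(s,t)}{v_s}\quad(0<s<t).
\end{equation}
Here $p_t=0$ outside $(0,A_t)$, and $\sigma_t(f)=\E[f(U_t);\text{no reset in }(0,t]]$. For
$f\in\mathcal C^1$,
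\begin{equation}\label{eq:sigma}
\frac d{dt}\sigma_t(f)=\sigma_t(v_tf'-\Phi f).
\end{equation}

\subsection{The finite system}

For $u\in\R^N$ write $\av f=N^{-1}\sum_af(u(a))$, and write $\av f_t$ when $u=U^N_t$. Put
$$
\eps=N^{-1/2},\qquad \rho(x)=\sqrt{x^2+\eps^2},\qquad V(u)=\av\rho .
$$
Note that $|x|\le\rho(x)\le|x|+\eps$, $|\rho'|\le1$ and $0\le\rho''\le1/\eps$.

\begin{proposition}\label{prop:finite}
\begin{enumerate}
\item[]
\item For every $h$, $\sup_t\E V(U^N_t)\le C$.
\item If $h<h_c$, then $\G V\le-c\av{|x|\Phi}+C\eps$ and
$\E|U_t^N(a)|\le C(e^{-ct}+\eps)$.
\item If $h=h_c$, then $\lim_{T\to\infty}\limsup_{N\to\infty}\sup_{t\ge T}\E|U^N_t(a)|=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
When actor $b$ expresses $o$, Taylor's formula bounds the increment of $V$ by
$$
\frac1N\Big(\eps-|u(b)|+oh\,\omega_b+\frac{h^2\eps}2\Big),\qquad
\omega_b=\frac1N\sum_{a\ne b}\rho'(u(a))\in[-1,1].
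$$
Multiply by $\phi(ou(b))$ and sum over $o$ and $b$. With $C_0=1+h^2/2$ we get
$$
\G V\le\av{\Phi\,(h|m|-|x|+C_0\eps)} .
$$
For every $h$, this gives $\G V\le C-cV$. Now let $h\le h_c$. For $|x|\ge h+2C_0$ we have
$C_0\eps\le(|x|-h|m(x)|)/2$, and $\Phi$ is bounded on the remaining interval. Hence
$$
\G V\le-\tfrac12\av{\Phi\,(|x|-h|m|)}+C\eps .
$$
By \eqref{eq:sub}, the right side is at most $-c\av{|x|\Phi}+C\eps\le-c\phi_0V+C\eps$ if
$h<h_c$. It is at most $-\frac12c_\zeta(V-\eps-\zeta)+C\eps$ if $h=h_c$.

An inequality $\G V\le-c(V-B)$ makes $e^{ct}(V(U_t^N)-B)$ a local supermartingale that is
bounded below on bounded time intervals. It therefore implies
$\E V(U^N_t)\le(L+1)e^{-ct}+B$. Since $\E|U_t^N(a)|\le\E V(U_t^N)$ by exchangeability, and
$\zeta$ is arbitrary, the three statements follow.
\end{proof}

\section{Proof of Theorem \ref{teo:inv}}\label{sec:inv}

Under Assumption \ref{as:basic}, $F$ is an increasing bijection of $\R^+$. Let $X_v$ be a
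random variable with $\P(X_v>x)=e^{-F(x)/v}$. Its density is $v^{-1}\Phi e^{-F/v}$ and its
mean is $Z(v)$. Define
$$
Q(v)=h\,g_v(\Psi)-v,\qquad \Lambda(s)=\int_0^\infty q(x)\Phi(x)e^{-sF(x)}dx .
$$
Since $\Psi=m\Phi$, we obtain the identity on which the proof rests:
\begin{equation}\label{eq:key}
Z(v)Q(v)=v\,\E[hm(X_v)]-v\,\E[X_v]=v\,\E[q(X_v)]=\Lambda(1/v).
\end{equation}
So $n(h)$ is the number of zeros of $\Lambda$ in $(0,\infty)$. The integrals
$\int_0^\infty(1+x)F^j\Phi e^{-sF}dx$ are finite for all $s>0$ and $j\ge0$, because
$F^je^{-sF/2}$ is bounded. This justifies the differentiations below. For the same reason,
$Z$ and $Q$ are smooth.

\begin{proof}[Proof of Part 1]
We recall the classical argument. Let $f\not\equiv0$ be continuous on $(0,\infty)$, with
$k<\infty$ sign changes and $|f|\le C(1+x)(1+F)^j$ for some $j$. We claim that
$\Lambda_f(s)=\int_0^\infty f\Phi e^{-sF}dx$ has at most $k$ zeros. This is clear if $k=0$.
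If $k\ge1$, let $x_0$ separate the first two sign intervals of $f$. Then
$\tilde f=(F(x_0)-F)f$ has $k-1$ sign changes, and
\begin{equation}\label{eq:rolle}
\big(e^{sF(x_0)}\Lambda_f(s)\big)'=e^{sF(x_0)}\Lambda_{\tilde f}(s).
\end{equation}
The claim follows from Rolle's theorem by induction. We apply it to $f=q$, which is negative
on $(h,\infty)$.
\end{proof}

\begin{proof}[Proof of Part 2]
We use two facts that need only Assumption \ref{as:basic}.
\begin{itemize}
\item[(a)] $\Lambda(s)<0$ for small $s$. Indeed $\E[q(X_v)]\le h-Z(v)\to-\infty$ as
$v\to\infty$.
\item[(b)] If $q$ has a strict sign on some interval $(0,x_0)$, then $\Lambda(s)$ has that
sign for large $s$. Indeed, as $s\to\infty$, the contribution of $(0,x_0)$ to
$e^{sF(x_0)}\Lambda(s)$ diverges, and that of $(x_0,\infty)$ stays bounded.
\end{itemize}
If $h\le h_c$, then $q\le0$ on $\R^+$ and $n(h)=0$ by Part 1. If $h>h_c$, there is $x_0>0$
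such that $q>0$ on $(0,x_0)$ and $q\le0$ on $[x_0,\infty)$. By \eqref{eq:rolle},
$e^{sF(x_0)}\Lambda(s)$ has a positive derivative. By (a) and (b), it has exactly one zero,
which we call $1/v_*$. This proves Part 2. By \eqref{eq:key} it also shows that
\begin{equation}\label{eq:Q}
Q>0\text{ on }(0,v_*),\qquad Q<0\text{ on }(v_*,\infty),\qquad Q'(v_*)<0 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Part 3]
Choose disjoint compact intervals $I_0<\dots<I_k$ in $(0,\infty)$, of positive length, on
which $q$ does not vanish and has alternating signs. Let $\chi_j$ be a continuous probability
density supported in $I_j$. For a large integer $n$ put
$$
\Phi(x)=1+\sum_{j=0}^kn^{2j+2}\chi_j(|x|),\qquad \phi=\frac{(1+m)\Phi}2,\qquad v_j=n^{2j+1}.
$$
This $\phi$ satisfies Assumption \ref{as:basic} and has mean opinion $m$. We have
$F(\min I_j)=O(n^{2j})$, and $F(x)\ge n^{2j+2}+x$ for $x\ge\max I_j$. Hence, as
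$n\to\infty$,
$$
\P(X_{v_j}\notin I_j)\to0,\qquad \E(X_{v_j}-\max I_j)^+\le v_je^{-n}\to0 .
$$
Since $|q(x)|\le h+x$, for large $n$ the number $\E[q(X_{v_j})]$ has the sign of $q$ on
$I_j$. By \eqref{eq:key}, $Q$ has at least $k$ zeros.

Finally, suppose that $0\le m(x_0)/x_0<m(x_1)/x_1$ for some $0<x_0<x_1$. Take $1/h$
strictly between these two ratios. Then $q(x_0)<0<q(x_1)$ and $q<0$ near infinity, so
$\mathrm{sc}(h)\ge2$.
\end{proof}

\begin{remark}\label{rem:five}
Let $\phi(x)=1/(\alpha+e^{-x})$ with $\alpha>2$. At $h=1+\alpha$, $q$ is positive near $0$,
so $\Lambda(s_0)>0$ for some $s_0$ by (b). This inequality persists for slightly smaller
$h$. For such $h$, $q$ is negative near $0$, so $\Lambda$ has at least two zeros by (a) and
(b). As $\mathrm{sc}(h)\le2$, we get $n(h)=2$.
\end{remark}

\section{Proof of Theorem \ref{teo:dyn}}\label{sec:dyn}

\begin{proof}[Proof of Part 1]
Between resets, $|U_t|$ moves at speed at most $|v_t|\le h\mu_t(\Phi|m|)$. So $\E|U_t|$ is
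locally Lipschitz and, for almost every $t$,
\begin{equation}\label{eq:abs}
\frac d{dt}\E|U_t|\le-\mu_t\big(\Phi\,(|x|-h|m|)\big).
\end{equation}
The first bound in \eqref{eq:sub} gives the exponential estimate. The second gives
$\limsup_t\E|U_t|\le\zeta$ for every $\zeta>0$.
\end{proof}

\begin{proof}[Proof of Part 2]
Let $\eta$ be given by Proposition \ref{prop:persist}. That proposition and the symmetry
$U\mapsto-U$ settle the case of initial laws carried by a half-line. The three cases clearly
exclude each other.

\textbf{Step 1.} Suppose that $|A_t|>L$ for some $t$. By symmetry, we may assume that $A$
reaches a level $L'>L$. Let $t_0$ be the first time it does so. Then $U_0+A_{t_0}>0$, and
$A_{t_0}-A_s>0$ for $s<t_0$. By \eqref{eq:pos}, $U_{t_0}>0$ almost surely. Proposition
\ref{prop:persist}, applied from time $t_0$, gives case $(+)$.

In Steps 2 and 3 we suppose that $|A_t|\le L$ for all $t$, and we show that case $(0)$
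occurs. Note that then $|U_t|\le2L$ by \eqref{eq:pos}.

\textbf{Step 2.} Assume that $m(x)=x/h_c+O(x^2)$. Then $1/(h_cm(x))-1/x$ is bounded on
$(0,\infty)$, say by $k/2>0$. Put
$$
\chi(x)=kh_cm(x)+e^{-kx}-1 .
$$
We claim that $\chi(x)>0$ for $x\ne0$. For $x<0$, \eqref{eq:elem} gives
$\chi(x)\ge kx+e^{-kx}-1>0$. For $x>0$, the choice of $k$ gives
$$
kh_cm(x)\ge\frac{kx}{1+kx/2}>1-e^{-kx},
$$
where we used that $e^{-y}>(2-y)/(2+y)$ for $y>0$. Now consider
\begin{equation}\label{eq:G}
G_t=e^{kA_t}\Big(\frac{h_c}h-\E\big[e^{-kU_t}\big]\Big).
\end{equation}
We differentiate with \eqref{eq:weak}. The two terms $\pm kv_t\E[e^{-kU_t}]$ cancel, and
$v_t=h\mu_t(\Phi m)$, so
$$
G_t'=e^{kA_t}\mu_t(\Phi\chi)\ge\phi_0e^{-kL}\mu_t(\chi).
$$
Since $G$ is bounded, $\int_0^\infty\mu_t(\chi)dt<\infty$. By \eqref{eq:weak},
$t\mapsto\mu_t(\chi)$ has a bounded derivative, so it tends to $0$. As $|U_t|\le2L$ and
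$\chi$ vanishes only at $0$, we conclude that $\E|U_t|\to0$.

\textbf{Step 3.} Assume that $\Phi\equiv\lambda$. For any solution, \eqref{eq:weak} gives
\begin{equation}\label{eq:sign}
v_t'=v_t\big(h\mu_t(\Psi')-\lambda\big),
\end{equation}
so $v_t$ keeps the sign of $v_0$. If $A$ is bounded, it therefore converges. The time of the
last reset before $t$ tends to infinity almost surely, so $\E|U_t|\to0$ by \eqref{eq:pos}.

\textbf{Step 4.} It remains to identify the case when $\Phi\equiv\lambda$. If $v_0=0$, then
$A\equiv0$ by \eqref{eq:sign}, and case $(0)$ occurs. Let $v_0>0$. If $A$ stayed below $L$,
Step 3 would give $h\mu_t(\Psi')-\lambda\to\lambda(\kappa-1)>0$. Then $v_t\to\infty$ by
\eqref{eq:sign}, a contradiction. So Step 1 gives case $(+)$. The case $v_0<0$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{teo:conv}}\label{sec:conv}

By symmetry and a shift of time, we may assume that $\mu_0\ne\delta_0$ is carried by a
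bounded subset of $\R^+$. By Proposition \ref{prop:persist}, $v_t\ge v_{\min}>0$ for all
$t$, and \eqref{eq:density} holds.

\subsection{The case $\Psi'=\beta\Phi$}

Here $\Psi=\beta F$ on $\R^+$ and $\beta=m'(0)=1/h_c$. Thus
$$
v_t=\kappa\,\mu_t(F),\qquad Q(v)=\kappa\,g_v(F)-v .
$$
Since $\mu_t$ may have a singular part, we take the entropy of $p_t$ only. Define
$$
\cL_t=\int p_t\log p_t\,dx+\frac1\kappa\log v_t,\qquad M_t=\int p_t\,dx,\qquad
K_t=\int p_t\log\frac{p_t}{M_tg_{v_t}}\,dx\ \ge0 .
$$
Integrals are over $\R^+$, and we often omit the index $t$.

\textbf{Step 1. Dissipation.} By \eqref{eq:density},
$$
\int p_t\log p_t\,dx=\int_0^tr_sS(s,t)\log\frac{r_sS(s,t)}{v_s}\,ds .
$$
We have $\partial_tS(s,t)=-\Phi(A_t-A_s)S(s,t)$ and $\int\Phi p=r-\sigma(\Phi)$. Hence
$$
\frac d{dt}\int p\log p=r\log\frac rv-\int\Phi\,p\log p-r+\sigma(\Phi).
$$
By \eqref{eq:weak} with $f=F$,
$$
\frac{v'}{\kappa v}=r-\frac1v\int\Phi Fp-\frac{\sigma(\Phi F)}v .
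$$
Let $\tilde g=(r/v)e^{-F/v}$, which satisfies $\int\Phi\tilde g=r$. Adding the two
identities gives
\begin{equation}\label{eq:diss}
\cL'=-\int\Phi\Big(p\log\frac p{\tilde g}-p+\tilde g\Big)dx
+\sigma(\Phi)\Big(2+\log\frac rv\Big)-\frac{\sigma(\Phi F)}v .
\end{equation}
The bracket under the integral is non-negative, and $\Phi\ge\phi_0$. Writing
$\tilde g=bg_v$ with $b>0$, we have
$$
\int\Big(p\log\frac p{\tilde g}-p+\tilde g\Big)dx=K+\Big(M\log\frac Mb-M+b\Big)\ge K .
$$
Finally, $r/v\le1/h+2\phi_0/v_{\min}$ by \eqref{eq:elem}. Therefore
\begin{equation}\label{eq:diss2}
\cL_t'\le-\phi_0K_t+C\sigma_t(\Phi).
\end{equation}

\textbf{Step 2. The drift is bounded.} Expanding $K$ and using $\int Fp=v/\kappa-\sigma(F)$,
we find
\begin{equation}\label{eq:LK}
\cL=K+M\log M-M\log Z(v)+\frac{\sigma(F)}v+\frac{\log v-1}\kappa .
\end{equation}
By \eqref{eq:sigma} with $f=1$, $\int_0^\infty\sigma_t(\Phi)dt\le1$. So $\cL$ is bounded
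above by \eqref{eq:diss2}, and \eqref{eq:LK} gives
$$
\kappa^{-1}\log v_t-\log^+Z(v_t)\le C .
$$
Now $F'=\Phi\ge\max(\phi_0,\beta F)$, so $F(x)\ge\phi_0e^{\beta(x-1)}$ for $x\ge1$. Hence
$Z(v)=O(\log v)$ as $v\to\infty$. It follows that $v_t$ stays in a compact interval
$J=[v_{\min},v_{\max}]\subset(0,\infty)$. We enlarge $J$ so that it contains $v_*$.

Let $f=F^2+4v_{\max}^2$. On $\R^+$ we have $v_tf'-\Phi f=\Phi\,(2v_tF-f)\le-\phi_0f/2$, and
$1+F+\Phi\le Cf$ by \eqref{eq:elem}. So \eqref{eq:sigma} yields
\begin{equation}\label{eq:err}
e_t:=\sigma_t(1+F+\Phi)\le Ce^{-\phi_0t/2}.
\end{equation}

\textbf{Step 3. The dissipation controls $\cL$.} Let
$W(v)=\kappa^{-1}(\log v-1)-\log Z(v)$. Since $1-M_t\le e_t$, \eqref{eq:LK} becomes
\begin{equation}\label{eq:LW}
\cL_t=K_t+W(v_t)+O(e_t).
\end{equation}
We have $Z'(v)/Z(v)=g_v(F)/v^2$, so $W'(v)=-Q(v)/(\kappa v^2)$. By \eqref{eq:Q}, for
$v\in J$,
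\begin{equation}\label{eq:W}
c(v-v_*)^2\le W(v)-W(v_*)\le C\,Q(v)^2 .
\end{equation}
Let $t\ge1$, so that $M_t\ge1-e^{-\phi_0}$. The probability density $\hat p=p_t/M_t$ has
relative entropy $K_t/M_t$ with respect to $g_{v_t}$. The number
$$
z:=\hat p(F)-g_{v_t}(F)=-Q(v_t)/\kappa+O(e_t)
$$
is bounded in $t$. For $v\in J$ and $|s|\le1/(2v_{\max})$, the function
$g_v(e^{sF})=Z(v/(1-sv))/Z(v)$ is smooth in $(v,s)$. So on this set
$\log g_v(e^{sF})\le s\,g_v(F)+C_1s^2$ for some $C_1$. The variational formula for relative
entropy gives
$$
sz\le K_t/M_t+C_1s^2 .
$$
Enlarge $C_1$ so that $s=z/(2C_1)$ is always admissible. This choice gives $z^2\le CK_t$.
With \eqref{eq:W}, we obtain
\begin{equation}\label{eq:WK}
W(v_t)-W(v_*)\le C(K_t+e_t).
\end{equation}

\textbf{Step 4. Conclusion.} By \eqref{eq:LW} and \eqref{eq:WK},
$\cL_t-W(v_*)\le C(K_t+e_t)$. So \eqref{eq:diss2} gives, for $t\ge1$,
$$
\cL_t'\le-c\big(\cL_t-W(v_*)\big)+Ce_t .
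$$
By Gr\"onwall's lemma and \eqref{eq:err}, $\cL_t-W(v_*)\le Ce^{-ct}$. Then \eqref{eq:LW} and
\eqref{eq:W} give $K_t+(v_t-v_*)^2\le Ce^{-ct}$. The derivative
$\partial_vg_v=g_v\,(F-g_v(F))/v^2$ is bounded in $L^1$ for $v\in J$. Hence, by Pinsker's
inequality,
$$
\|\mu_t-g^+\|_{TV}\le C\big(e_t+K_t^{1/2}+|v_t-v_*|\big)\le Ce^{-ct}.\qquad\square
$$

\subsection{The case $\Phi\equiv\lambda$}

Now $|\Psi|\le\lambda$, and $\Psi'=\lambda m'$ is bounded, continuous and non-negative.
Also $g_v(x)=(\lambda/v)e^{-\lambda x/v}$. By \eqref{eq:density},
\begin{equation}\label{eq:volterra}
v_t=h\int_0^t\lambda e^{-\lambda u}\Psi(A_t-A_{t-u})du+O(e^{-\lambda t}),\qquad
v+Q(v)=h\int_0^\infty\lambda e^{-\lambda u}\Psi(vu)du .
\end{equation}
Let $\underline v$ and $\bar v$ be the lower and upper limits of $v_t$. They lie in
$[v_{\min},h\lambda]$. As $\Psi$ is non-decreasing, Fatou's lemma gives $Q(\bar v)\ge0$ and
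$Q(\underline v)\le0$. By \eqref{eq:Q}, $\bar v\le v_*\le\underline v$, so $v_t\to v_*$.

The inequality $Q'(v_*)<0$ reads $h\int_0^\infty\lambda e^{-\lambda u}u\Psi'(v_*u)du<1$. By
dominated convergence there is $\theta\in(0,\lambda/2)$ such that
$$
\gamma:=h\int_0^\infty\lambda e^{-\lambda u}\,ue^{\theta u}
\max_{|w-v_*|\le\theta}\Psi'(wu)\,du<1 .
$$
After another shift of time, $|v_t-v_*|\le\theta$ for all $t$. Put
$Y_T=\sup_{t\le T}e^{\theta t}|v_t-v_*|$. For $u\le t\le T$ we have
$|A_t-A_{t-u}-v_*u|\le Y_Tue^{-\theta(t-u)}$. Subtract the two identities in
\eqref{eq:volterra}, with $v=v_*$, and use the mean value theorem. This gives
$Y_T\le C+\gamma Y_T$ for all $T$, so $|v_t-v_*|\le Ce^{-\theta t}$.

For $0<u\le t/2$ and $x=A_t-A_{t-u}$, we now have $x=v_*u+O(e^{-\theta t/2})$ and
$p_t(x)=\lambda e^{-\lambda u}/v_{t-u}$. So $g^+/p_t=1+O(e^{-\theta t/2})$ on a set of
$p_t$-mass $1-e^{-\lambda t/2}$. Hence $\|\mu_t-g^+\|_{TV}\le Ce^{-\theta t/2}$. \qed

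\section{Proof of Theorem \ref{teo:chaos}}\label{sec:chaos}

We first build a distance that the coupling contracts in the whole subcritical regime. For
$k>0$ let
$$
\Gamma(x)=\int_0^xe^{k|z|}dz,\qquad d(x,y)=|\Gamma(x)-\Gamma(y)|\ge|x-y| .
$$
Note that $\Gamma'=1+k|\Gamma|$. Suppose that $(U_t^N(a),U_t(a))=(x,y)$. For each $o$, both
coordinates are reset at rate $\phi(ox)\wedge\phi(oy)$, and only one of them at rate
$|\phi(ox)-\phi(oy)|$. These resets change $d$ at the mean rate
\begin{multline*}
\mathcal J(x,y)=\sum_{o\in\opn}\Big[(\phi(ox)-\phi(oy))^+|\Gamma(y)|
+(\phi(oy)-\phi(ox))^+|\Gamma(x)|\\
-(\phi(ox)\vee\phi(oy))\,d(x,y)\Big].
\end{multline*}

\begin{proposition}\label{prop:contract}
Let $h<h_c$ and $R>0$. There are $k,c>0$ such that for all $x,y\in[-R,R]$,
$$
\mathcal J(x,y)+h|\Psi(x)-\Psi(y)|\le-c\,d(x,y).
$$
\end{proposition}

\begin{proof}
If $xy\le0$, then $d=|\Gamma(x)|+|\Gamma(y)|$ and
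$\mathcal J=-\Phi(x)|\Gamma(x)|-\Phi(y)|\Gamma(y)|$. Since $h|\Psi|\le\kappa\Phi|\Gamma|$,
the left side is at most $-(1-\kappa)\phi_0d$.

Otherwise we may assume by symmetry that $0<y\le x$. Let $\ell=2\max_{[-R,R]}\phi'$. Then
$$
\mathcal J=-\Phi(x)d+\Gamma(y)\sum_{o\in\opn}|\phi(ox)-\phi(oy)|
\le-\big[\Phi(x)\Gamma(x)-\Phi(y)\Gamma(y)\big]+2\ell\,\Gamma(y)(x-y).
$$
On $\R^+$ we have $\Gamma\le\Gamma'/k$ and $\Gamma$ is convex. So $\Gamma(y)(x-y)\le d/k$,
and $(\Phi\Gamma)'\ge(\Phi-\ell/k)\Gamma'$ on $[0,R]$. Therefore
$$
\mathcal J+h(\Psi(x)-\Psi(y))\le
-\int_y^x\Gamma'(z)\Big[\Phi(z)-h\Psi'(z)e^{-kz}-\frac{3\ell}k\Big]dz .
$$
We have $\Phi(0)-h\Psi'(0)=(1-\kappa)\Phi(0)>0$, so $\Phi-h\Psi'$ has a positive minimum on
some interval $[0,z_0]$. On $[z_0,R]$ the bracket converges uniformly to $\Phi\ge\phi_0$ as
$k\to\infty$. For large $k$ it is thus bounded below on $[0,R]$ by a positive constant.
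\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{teo:chaos}]
By Theorem \ref{teo:dyn} and Proposition \ref{prop:finite}, there is $C_2$ such that
$\E|U_t^N(a)|+\E|U_t(a)|\le C\eps$ for $t\ge T_N:=C_2\log N$. So we only need to consider
$t\le T_N$.

\textbf{Step 1. Localization.} Let $A^N_t$ be $h/N$ times the sum of all the opinions
expressed in $(0,t]$, and let $v^N_t=h\av\Psi_t$. The processes
$$
\cM^1_t=A_t^N-\int_0^tv^N_s\,ds,\qquad
\cM^2_t=V(U^N_t)-V(U^N_0)-\int_0^t\G V(U^N_s)\,ds
$$
are local martingales. Let $\tau=\inf\{t:|\cM^1_t|+|\cM^2_t|>1\}$. For $t<\tau$ and
$t\le T_N$, Part 2 of Proposition \ref{prop:finite} gives
\begin{equation}\label{eq:intN}
c\int_0^t\av{|x|\Phi}_s\,ds\le L+2+C\eps T_N\le C .
\end{equation}
As $|v^N_s|\le\av{|x|\Phi}_s$, we get $|A^N_t|\le C$ for these $t$. Formula \eqref{eq:pos}
holds for $U^N(a)$ with $A^N$ in place of $A$. For the limit process, \eqref{eq:abs} and
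\eqref{eq:sub} give
\begin{equation}\label{eq:intv}
\int_0^\infty|v_s|\,ds\le\int_0^\infty\mu_s(|x|\Phi)\,ds\le\frac L{1-\kappa}.
\end{equation}
So there is $R$, independent of $N$, such that for every $a$ we have $|U_t(a)|\le R$ for all
$t$, and $|U^N_t(a)|\le R$ for $t<\tau$, $t\le T_N$.

Up to time $\tau\wedge T_N$, the total jump rate is thus at most $CN$, and the jumps of
$\cM^1$ and $\cM^2$ are at most $C/N$. Doob's inequality gives $\P(\tau\le T_N)\le CT_N/N$.
By (F4), the $L^4$ norm of $U_t^N(a)$ is at most $C(1+t)$. H\"older's inequality then yields,
for $t\le T_N$,
\begin{equation}\label{eq:bad}
\E\big[|U^N_t(a)-U_t(a)|;\ \tau\le t\big]\le C(1+T_N)(T_N/N)^{3/4}\le C\eps .
\end{equation}

\textbf{Step 2. Contraction.} Take $k$ from Proposition \ref{prop:contract} and set
$$
\Delta_t=\frac1N\sum_{a\in\A}\rho\big(\Gamma(U^N_t(a))-\Gamma(U_t(a))\big),\qquad
\xi_t=\Big|\frac hN\sum_{a\in\A}\Psi(U_t(a))-v_t\Big| .
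$$
The $U_t(a)$ are i.i.d.\ and bounded by $R$, so $\E\xi_t\le C\eps$. We compute the drift of
the $a$-th summand of $\Delta_t$ before $\tau\wedge T_N$. Write $(x,y)=(U_t^N(a),U_t(a))$ and
$\omega=\rho'(\Gamma(x)-\Gamma(y))\in[-1,1]$. There are three contributions.
\begin{itemize}
\item The resets of actor $a$ contribute $\mathcal J(x,y)+O(\eps)$.
\item The drift of $y$ contributes $-\omega v_t\Gamma'(y)$.
\item The other actors move $x$ by $\pm h/N$, at total rate at most $CN$ and with mean
velocity $v^N_t+O(1/N)$. The derivative of the summand in $x$ is $C/\eps$-Lipschitz on
$[-R-h,R+h]$. As $1/(N\eps)=\eps$, these jumps contribute
$\omega v^N_t\Gamma'(x)+O(\eps)$.
\end{itemize}
Since $\Gamma'=1+k|\Gamma|$, we have
$$
|v^N_t\Gamma'(x)-v_t\Gamma'(y)|\le|v_t^N-v_t|\,(1+C|x|)+k|v_t|\,d(x,y).
$$
Moreover,
$$
|v^N_t-v_t|\le\frac hN\sum_{b\in\A}|\Psi(U^N_t(b))-\Psi(U_t(b))|+\xi_t\le C\Delta_t+\xi_t .
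$$
We use the first of these two bounds for the term $|v_t^N-v_t|$, and the second for the term
$C|x|\,|v_t^N-v_t|$. Averaging over $a$ and applying Proposition \ref{prop:contract}, we find
that the drift of $\Delta_t$ is at most
$$
\big(-c+C\av{|x|}_t+k|v_t|\big)\Delta_t+C(\xi_t+\eps).
$$
Let $I_t=\int_0^t(C\av{|x|}_s+k|v_s|)ds$. Before $\tau\wedge T_N$, the process
$e^{ct-I_t}\Delta_t$ has drift at most $Ce^{ct}(\xi_t+\eps)$. Also $\Delta_0=\eps$, and
$I_t\le C$ for $t<\tau$, $t\le T_N$, by \eqref{eq:intN} and \eqref{eq:intv}. Stopping at
$\tau$ and taking expectations gives, for $t\le T_N$,
$$
e^{ct-C}\,\E[\Delta_t;\ t<\tau]\le\eps+C\eps e^{ct}.
$$
By exchangeability, $\E[|U^N_t(a)-U_t(a)|;\,t<\tau]\le\E[\Delta_t;\,t<\tau]\le C\eps$.
Together with \eqref{eq:bad}, this proves Part 1.
\end{proof}

\begin{proof}[Proof of Part 2]
For $t\le T$ use (F3). For $t\ge T$ bound the difference by $\E|U_t^N(a)|+\E|U_t|$. Let
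$N\to\infty$ and then $T\to\infty$, using Part 3 of Proposition \ref{prop:finite} and Part 1
of Theorem \ref{teo:dyn}.
\end{proof}

\begin{proof}[Proof of Part 3]
Fix $N$, and let $\tau_0$ be the hitting time of the null list. If an actor expresses $+1$
and then $-1$, its pressure is reset and the other pressures are unchanged. If the $N$ actors
do so one after the other, the null list is reached. As $\phi$ is positive and continuous,
the probability of this sequence of $2N$ jumps is bounded below on each set $\{V\le R\}$.

By Part 1 of Proposition \ref{prop:finite} and Fatou's lemma,
$\liminf_{n\to\infty}V(U^N_n)<\infty$ almost surely. So the conditional probability of
$\{\tau_0<\infty\}$ given the past up to time $n$ does not tend to $0$. By L\'evy's
zero--one law, $\tau_0<\infty$ almost surely.

Started from the null list, $U^N$ and $-U^N$ have the same law. Since $m$ is odd and
$|m|\le1$, the strong Markov property gives $|\E[m(U^N_t(a))]|\le\P(\tau_0>t)\to0$. On the
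other hand, $|\E[m(U_t(a))]|\ge\eta$ for large $t$. By \eqref{eq:elem}, $m$ is
$1/h_c$-Lipschitz, and the claim follows.
\end{proof}

\end{document}
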